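\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[mathscr]{eucal}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbf{F}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Qp}{\mathbf{Q}_p}
\newcommand{\Qpbar}{\overline{\mathbf{Q}}_p}
\newcommand{\Fpbar}{\overline{\mathbf{F}}_p}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Xbar}{\overline{\mathcal{X}}}
\newcommand{\Zbar}{\overline{\mathcal{Z}}}
\newcommand{\gM}{\mathfrak{M}}
\newcommand{\gN}{\mathfrak{N}}
\newcommand{\Mbar}{\overline{\mathfrak{M}}}
\newcommand{\rbar}{\overline{r}}
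\newcommand{\sigmabar}{\overline{\sigma}}
\newcommand{\eps}{\varepsilon}
\newcommand{\epsbar}{\overline{\varepsilon}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\cris}{\mathrm{cris}}
\newcommand{\BT}{\mathrm{BT}}
\newcommand{\sst}{\mathrm{ss}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\dd}{\mathrm{dd}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\JH}{JH}
\DeclareMathOperator{\mult}{mult}

\begin{document}

\title[A short proof of the geometric Breuil--M\'ezard conjecture]{A short proof of the geometric Breuil--M\'ezard conjecture for two-dimensional potentially Barsotti--Tate representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Caraiani, Emerton, Gee and Savitt which identifies the Breuil--M\'ezard cycles for $\GL_2$ over an arbitrary $p$-adic field, for $p>2$. A count of extension classes shows that each component of the Emerton--Gee stack has a point at which the relevant crystalline lifts are all ordinary. The cycles can be read off at these points.
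\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix a prime $p>2$ and a $p$-adic field $K$, with residue field $k$ and absolute Galois group $G_K$. The two-dimensional representations of $G_K$ vary in a formal algebraic stack $\cX_2$, constructed by Emerton and Gee \cite{EG}. The irreducible components $\cX^\sigma_{2,\red}$ of its reduced substack are indexed by the Serre weights $\sigma$, that is, by the irreducible $\Fpbar$-representations of $\GL_2(k)$.

This indexing only records the shape of a generic point of each component. Caraiani, Emerton, Gee and Savitt determined all of the points, in terms of the set $W(\rbar)$ of Serre weights of a representation $\rbar:G_K\to\GL_2(\Fpbar)$. They also computed the cycles $Z(\Xbar^{\tau,\BT})$ and $Z(\Xbar^{\tau,\sst})$ of the special fibres of the potentially crystalline and potentially semistable substacks with Hodge--Tate weights $\{0,1\}$ and inertial type $\tau$. To state their result, put
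\[
Z^\sigma=\begin{cases}
\cX^\sigma_{2,\red}&\text{if $\sigma$ is not Steinberg,}\\
\cX^{\theta}_{2,\red}+\cX^{\theta\otimes\St}_{2,\red}&\text{if $\sigma=\theta\otimes\St$ for a character $\theta$.}
\end{cases}
\]
The remaining notation is explained in Section~\ref{sec:notation}.

\begin{thm}[{\cite[Thm.~1.2]{cegsA}}]\label{thm:main}\leavevmode
\begin{enumerate}
\item For every $\rbar$ and $\sigma$, the support of $Z^\sigma$ contains $\rbar$ exactly when $\sigma\in W(\rbar)$.
\item The $Z^\sigma$ are the unique cycles such that, for every inertial type $\tau$,
\[
Z(\Xbar^{\tau,\BT})=\sum_\sigma m_\sigma(\tau)Z^\sigma
\quad\text{and}\quad
Z(\Xbar^{\tau,\sst})=\sum_\sigma m^{\sst}_\sigma(\tau)Z^\sigma .
\]
\end{enumerate}
\end{thm}

The proof in \cite{cegsA} passes through a second family of stacks $\cZ^\tau$, the scheme-theoretic images of stacks of Breuil--Kisin modules with tame descent data. Their local geometry is studied with local models in \cite{cegsB}, and their components are classified in \cite{cegsC}. These results imply that tame potentially Barsotti--Tate deformation rings have generically reduced special fibres. A patching argument and the main theorem of \cite{GLS} then determine the points of the components, and finally the conclusions are carried over to $\cX_2$.

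The purpose of this paper is to prove Theorem~\ref{thm:main} directly, with no restriction on $K$, $\sigma$ or $\tau$. In place of tame types we use the stack $\cX^{\sigma,\cris}$ of crystalline representations whose Hodge type is the one attached to $\sigma$. We prove the following statement by a purely local argument.

\begin{thm}\label{thm:cris}
For every Serre weight $\sigma$ we have $Z(\Xbar^{\sigma,\cris})=Z^\sigma$.
\end{thm}

It is enough to check this at one smooth point of each component of $\cX_{2,\red}$. We may take that point to be an extension of two characters, with extension class as general as we like. The classes which admit a non-ordinary crystalline lift of Hodge type $\sigma$ lie in finitely many proper subspaces. This is Proposition~\ref{prop:key}, and it comes down to the index of a single linear operator on $\F[[u]]^f$. At a general class the crystalline deformation ring is therefore zero or an ordinary deformation ring, and Galois cohomology shows that the latter is formally smooth.

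Theorem~\ref{thm:main}(1) is immediate from Theorem~\ref{thm:cris}. Ordinary crystalline representations are potentially diagonalisable, so the same calculation evaluates the Breuil--M\'ezard multiplicities of Gee and Kisin at our chosen points, and this gives Theorem~\ref{thm:main}(2). The generic reducedness on which the original proof rests \cite[Thm.~1.3]{cegsA} becomes Corollary~\ref{cor:genred}. The version of the theorem for the stacks $\cZ^{\dd,1}$ \cite[Thm.~1.4]{cegsA} is also a consequence; see Theorem~\ref{thm:Z}.

We rely on three substantial results, stated in Section~\ref{sec:inputs}, all from works on which \cite{cegsA} also depends.
\begin{itemize}
\item The basic geometry of $\cX_2$ and its substacks, from Chapters 4--6 of \cite{EG}. We use nothing from \cite[\S8.6]{EG}, where Theorem~\ref{thm:main} also appears.
\item The numerical Breuil--M\'ezard theorem of \cite{GK}, in the potentially diagonalisable form in which it is proved there. It is not needed for Theorem~\ref{thm:cris} or Theorem~\ref{thm:main}(1).
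\item The description in \cite[Thm.~2.4.1]{GLS} of the Frobenius of the Breuil--Kisin module of a crystalline lattice. We do not need the main theorem of \cite{GLS}.
\end{itemize}
No result of \cite{cegsA} or \cite{cegsC} is used. The paper \cite{cegsB} is needed only in Section~\ref{sec:Z}, whose subject is the stacks that it constructs.

Several of the ideas have earlier sources. The computation of cycles at one smooth point of each component is the method of \cite[\S8.3]{EG}. The closest precedent for our strategy is the work of Boxer, Calegari, Gee, Newton and Thorne \cite[\S2]{BCGNT}. They prove generic reducedness for crystalline deformation rings of weight $0$ by showing that the lifts of a generic point are ordinary and that the ordinary ring is smooth. Bounding spaces of extensions of rank one Breuil--Kisin modules goes back to \cite[\S5]{GLS}, and is central to \cite{cegsC}. Those papers need exact dimensions and a comparison of different models, whereas we need only one strict inequality. Our treatment of semistable lifts is close to that in the proof of \cite[Thm.~7.6]{cegsA}.

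For unramified $K$, a local proof of the description of the points of the non-Steinberg components is given in \cite{BBH}, using the stacks of \cite{cegsB}, and local models for the $\cZ^\tau$ are studied in \cite{LMM}. Other recent work on Breuil--M\'ezard cycles over ramified fields \cite{BLL,PY} also proceeds through the geometry of moduli of Breuil--Kisin modules.

\section{Notation and conventions}\label{sec:notation}

Our normalisations are those of \cite{cegsA}. To compare with \cite{GK} and \cite{EG}, replace the representations of $\GL_2(\cO_K)$ by their duals.

\subsubsection*{Galois theory}
Write $e$ and $f$ for the ramification and residue degrees of $K/\Qp$, put $d=ef$, and let $I_K$ be the inertia group. Our coefficient field $E\subset\Qpbar$ is a finite extension of $\Qp$ with integers $\cO$, uniformiser $\varpi$ and residue field $\F$. It contains all conjugates of $K$, and we enlarge it whenever convenient. The cyclotomic character $\eps$ has Hodge--Tate weights $-1$.

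Choose embeddings $\kappa_i:K\to E$, for $i\in\Z/f\Z$, whose reductions $\overline\kappa_i:k\to\F$ satisfy $\overline\kappa_{i+1}^{\,p}=\overline\kappa_i$. Let $\lambda_i:G_K\to\cO^\times$ be a Lubin--Tate character, crystalline of weight $-1$ at $\kappa_i$ and of weight $0$ elsewhere. Its reduction restricts to the fundamental character of $I_K$ attached to $\overline\kappa_i$.

For a mod $p$ character $\chi$ of $G_K$ put $h^j=\dim H^j(G_K,\chi)$. Then $h^1=d+h^0+h^2$. Here $h^0=1$ if $\chi=1$, $h^2=1$ if $\chi=\epsbar$, and they vanish otherwise. A class in $H^1(G_K,\epsbar)=K^\times\otimes\Fpbar$ is \emph{tr\`es ramifi\'ee} if its valuation is nonzero. Equivalently, its cup product with a nonzero unramified homomorphism $G_K\to\Fpbar$ is nonzero.

\subsubsection*{Serre weights and Hodge types}
Every Serre weight can be written as
\[
\sigma=\bigotimes_i\,(\det{}^{t_i}\otimes\Sym^{s_i}k^2)\otimes_{k,\overline\kappa_i}\Fpbar,
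\qquad 0\le s_i\le p-1,\quad t_i\in\Z .
\]
The weight $\St$ has all $s_i=p-1$ and $t_i=0$, and its twists are called \emph{Steinberg}. Put
\[
\alpha_\sigma=\prod_i\lambda_i^{s_i+t_i},\qquad \beta_\sigma=\eps^{-1}\prod_i\lambda_i^{t_i}.
\]
A representation has \emph{Hodge type $\sigma$} if it has the same labelled Hodge--Tate weights as $\alpha_\sigma\oplus\beta_\sigma$. These are $\{-s_i-t_i,1-t_i\}$ at $\kappa_i$ and $\{0,1\}$ at the other embeddings. By definition, $\sigma\in W(\rbar)$ when $\rbar$ has a crystalline lift of Hodge type $\sigma$. A two-dimensional representation is \emph{$\sigma$-ordinary} if it has a $G_K$-stable line such that $I_K$ acts by $\alpha_\sigma$ on the line and by $\beta_\sigma$ on the quotient.

Twisting by $\prod_i\lambda_i^{n_i}$ and an unramified character changes $t_i$ to $t_i+n_i$ in these definitions, and every mod $p$ character lifts to a character of this form. In particular the choice of the integers $t_i$ representing $\sigma$ is immaterial.

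\subsubsection*{Extensions of characters}
Given characters $\chi_1,\chi_2:G_K\to\Fpbar^\times$, we always write $\chi=\chi_1\chi_2^{-1}$. A cocycle representing $c\in H^1(G_K,\chi)$, which we also call $c$, defines
\[
\rbar_c=\chi_2\otimes\begin{pmatrix}\chi&c\\0&1\end{pmatrix}.
\]
Suppose that $c\neq0$, so that $\rbar_c$ has only one stable line. We say that $\sigma$ \emph{matches} $\rbar_c$ if $\alpha_\sigma$ and $\beta_\sigma$ reduce to $\chi_1$ and $\chi_2$ on $I_K$. This is necessary for the existence of a $\sigma$-ordinary lift. There is exactly one matching weight, unless $\chi|_{I_K}=\epsbar|_{I_K}$, when there are two, of the form $\theta$ and $\theta\otimes\St$. \emph{The weight of} $\rbar_c$ is the matching weight which is Steinberg if $\chi=\epsbar$ and $c$ is tr\`es ramifi\'ee, and is not Steinberg otherwise \cite[Def.~5.5.1]{EG}.

\subsubsection*{Inertial local Langlands}
Let $\sigma(\tau)$ be the representation of $\GL_2(\cO_K)$ attached by Henniart to an inertial type $\tau$, so that $\sigma(\eta\oplus\eta)=\eta\circ\det$ via class field theory. If $\tau$ is scalar, let $\sigma^{\sst}(\tau)$ be the tensor product of $\sigma(\tau)$ with the Steinberg representation of $\GL_2(k)$. Otherwise put $\sigma^{\sst}(\tau)=\sigma(\tau)$. The multiplicities of $\sigma$ in the semisimplified reductions $\sigmabar(\tau)$ and $\sigmabar^{\sst}(\tau)$ are $m_\sigma(\tau)$ and $m_\sigma^{\sst}(\tau)$. If $\tau$ is tame, then $\sigmabar(\tau)$ is multiplicity free and has no Steinberg constituent. Every non-Steinberg weight is a constituent of $\sigmabar(\tau)$ for some tame $\tau$ (see \cite[\S1]{Dia}).

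\subsubsection*{Deformation rings}
The symbol $*$ stands for one of the following conditions:
\begin{itemize}
\item $(\sigma,\cris)$: crystalline of Hodge type $\sigma$;
\item $(\tau,\BT)$ or $(\tau,\sst)$: potentially crystalline, respectively potentially semistable, of inertial type $\tau$, with all labelled Hodge--Tate weights $\{0,1\}$.
\end{itemize}
Let $R^\square_{\rbar}$ be the universal lifting $\cO$-algebra of $\rbar$. It has a unique reduced $\cO$-flat quotient $R^*_{\rbar}$ whose $\Qpbar$-points are the lifts satisfying $*$, and this quotient is zero or equidimensional of dimension $d+5$ \cite{Kis08}. We write $\mult$ for Hilbert--Samuel multiplicity, with $\mult(0)=0$.

\section{Moduli stacks, multiplicities and Breuil--Kisin modules}\label{sec:inputs}

We now state the three results mentioned in the introduction.

\subsubsection*{Moduli stacks}
The following combines \cite[Thms.~5.5.12, 6.5.1]{EG} with \cite[Prop.~4.8.10, Thms.~4.8.12, 4.8.14]{EG}.

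\begin{thm}\label{thm:EG}\leavevmode
\begin{enumerate}
\item The stack $\cX_{2,\red}$ is algebraic, of finite type over $\F$, and equidimensional of dimension $d$. Its irreducible components $\cX^\sigma_{2,\red}$ are geometrically irreducible and are indexed by the Serre weights. The component $\cX^\sigma_{2,\red}$ has a dense open substack whose $\Fpbar$-points are all nonsplit extensions of characters of weight $\sigma$.
\item For each condition $*$ there is an $\cO$-flat closed substack $\cX^*\subset\cX_2$ whose special fibre $\Xbar^*$ is algebraic, of finite type over $\F$, and equidimensional of dimension $d$. A representation $\rbar$ lies on $\Xbar^*$ if and only if $R^*_{\rbar}\ne0$, and then $R^*_{\rbar}/\varpi$ is a versal ring to $\Xbar^*$ at $\rbar$.
\end{enumerate}
\end{thm}

The components of $\Xbar^*$ are thus among the $\cX^\sigma_{2,\red}$. The cycle $Z(\Xbar^*)$ is their sum, each weighted by the length of the local ring of a smooth chart at a generic point above it. If $\rbar$ lies on $\Xbar^*$, then \cite[Tag 0DR0]{Stacks} provides a finite type $\F$-scheme $V$, a smooth morphism $V\to\Xbar^*$ and a closed point $v$ above $\rbar$ with
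\begin{equation}\label{eq:chart}
\widehat{\cO}_{V,v}\cong R^*_{\rbar}/\varpi .
\end{equation}

\begin{lem}[{cf.\ \cite[\S8.3]{EG}}]\label{lem:mult}
Let $\rbar$ be a point of $\cX^\sigma_{2,\red}$ at which $\cX_{2,\red}$ is smooth. The coefficient of $\cX^\sigma_{2,\red}$ in $Z(\Xbar^*)$ is $\mult(R^*_{\rbar}/\varpi)$.
\end{lem}

\begin{proof}
If $\rbar$ does not lie on $\Xbar^*$, both numbers vanish. Otherwise take $(V,v)$ as in \eqref{eq:chart}. No other component of $\cX_{2,\red}$ passes through $\rbar$, so near $v$ the scheme $V_{\red}$ is smooth over $\cX^\sigma_{2,\red}$, and hence regular. The multiplicity of $\cO_{V,v}$ is therefore the length of its localisation at its unique minimal prime.
\end{proof}

\subsubsection*{Breuil--M\'ezard multiplicities}
Gee and Kisin prove the Breuil--M\'ezard formula for every pair of a Hodge type and an inertial type for which all potentially crystalline lifts are potentially diagonalisable \cite[Thm.~4.5.5]{GK}. We need two cases of this. The first is \cite[Thm.~A]{GK}.

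\begin{thm}\label{thm:GK}
For each $\rbar$ there are integers $\mu_\sigma(\rbar)\ge0$ such that:
\begin{enumerate}
\item $\mult(R^{\tau,\BT}_{\rbar}/\varpi)=\sum_\sigma m_\sigma(\tau)\mu_\sigma(\rbar)$ for every inertial type $\tau$;
\item $\mult(R^{\sigma,\cris}_{\rbar}/\varpi)=\mu_\sigma(\rbar)$, provided that every crystalline lift of $\rbar$ of Hodge type $\sigma$ is potentially diagonalisable.
\end{enumerate}
\end{thm}

The only fact about potential diagonalisability that we use is that it holds for crystalline extensions of characters \cite[Lem.~1.4.3]{BLGGT}.

\subsubsection*{Breuil--Kisin modules}
Fix a uniformiser $\pi$ of $K$ and compatible roots $\pi_n=\pi^{1/p^n}$. Put $K_\infty=\bigcup_nK(\pi_n)$ and $G_\infty=G_{K_\infty}$. We use Fontaine's covariant equivalence between $\F$-representations of $G_\infty$ and \'etale $\varphi$-modules. Such a module is a sum $N=\bigoplus_{i\in\Z/f\Z}N_i$ of finite-dimensional $\F((u))$-vector spaces, with maps $\varphi:N_{i-1}\to N_i$ which take bases to bases and are semilinear for the $\F$-linear substitution $\varphi:u\mapsto u^p$.

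Let $r:G_K\to\GL_2(\cO)$ be crystalline with nonnegative Hodge--Tate weights. Kisin \cite{Kis06} attaches to $r$ a module $\gM=\bigoplus_i\gM_i$, where $\gM_i$ is free of rank two over $\cO[[u]]$, with semilinear maps $\varphi:\gM_{i-1}\to\gM_i$. The $\varphi$-module $(\gM/u\gM)[1/p]$ is isomorphic to $D_{\cris}(r)$. If $\Mbar=\gM/\varpi\gM$, then $\Mbar[1/u]$ is the \'etale $\varphi$-module of $\rbar|_{G_\infty}$.

\begin{thm}[{\cite[Thm.~2.4.1]{GLS}}]\label{thm:GLS}
Suppose that $r$ has Hodge type $\sigma$, with $t_i=-s_i$ for all $i$. In suitable bases, $\varphi:\Mbar_{i-1}\to\Mbar_i$ has matrix
\[
B_i\begin{pmatrix}1&0\\0&u^{s_i+1}\end{pmatrix},
\]
where $B_i\in M_2(\F[[u]])$ has determinant of $u$-adic valuation $e-1$.
\end{thm}

Here the columns of the matrix are the images of the basis vectors. The cited theorem, applied to the dual of $r$, factors the matrix over $\cO[[u]]$ as $X_i\bigl(\prod_{j=1}^{e-1}\Lambda_{i,e-j}Z_{i,e-j}\bigr)\Lambda_{i,0}Y_i$ with $Y_i\equiv1\pmod\varpi$. We have kept only its reduction modulo $\varpi$.

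\section{Crystalline lifts of a general extension}\label{sec:lifts}

We begin with two standard lemmas. The first is \cite[Lem.~5.4.2]{GLS}.

\begin{lem}\label{lem:res}
The image of $H^1(G_K,\chi)\to H^1(G_\infty,\chi)$ has dimension at least $d+h^0$, and $\dim H^0(G_\infty,\chi)=h^0$.
\end{lem}

\begin{proof}
Let $L/K$ be the extension cut out by $\chi$ and $\epsbar$. Its degree is prime to $p$, so $L\cap K_\infty=K$, which gives the second claim. Moreover $L_n=L(\pi_n)$ is totally ramified of degree $p^n$ over $L$, and the valuation of $\pi_n$ in $L_n$ is prime to $p$.

Suppose that $x\in L^\times$ is a $p$th power in $L_{n+1}$ but not in $L_n$. By Kummer theory, $x\in\pi_n^j(L_n^\times)^p$ with $p\nmid j$, and taking valuations gives $n=0$. So the kernel of $L^\times/p\to(LK_\infty)^\times/p$ is spanned by $\pi$. Now $H^1(G_K,\chi)$ is the space of $\Gal(L/K)$-invariants in $L^\times\otimes\chi\epsbar^{-1}$, and $\pi$ is invariant only if $\chi=\epsbar$. The kernel of restriction thus has dimension at most $h^2$.
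\end{proof}

\begin{lem}\label{lem:slope}
Let $r$ be semistable of Hodge type $\sigma$, with $t_i=-s_i$ for all $i$. If $D_{\mathrm{st}}(r)$ has $0$ as a slope, then $r$ is $\sigma$-ordinary. This applies whenever all $s_i=0$ and $r$ is not crystalline.
\end{lem}

\begin{proof}
The sum of the two slopes is positive. So the slope $0$ part has rank one, and it is killed by the monodromy operator, which lowers slopes. Its Hodge--Tate weights are nonnegative, and weak admissibility forces them all to be $0$. It therefore comes from an unramified subrepresentation of $r$. The quotient is a crystalline character with the weights of $\beta_\sigma$, so it agrees with $\beta_\sigma$ on $I_K$. In the last situation the slopes have sum $1$ and difference $1$.
\end{proof}

The next proposition is the main step of the proof.

\begin{prop}\label{prop:key}
Fix $\chi_1$, $\chi_2$ and $\sigma$. The classes $c$ for which $\rbar_c$ has a crystalline lift of Hodge type $\sigma$ that is not $\sigma$-ordinary lie in a finite union of proper subspaces of $H^1(G_K,\chi)$.
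\end{prop}

\begin{proof}
After twisting, we may assume that $t_i=-s_i$ for all $i$. Take $\F$ to contain the values of $\chi_1$ and $\chi_2$. The subspaces constructed below are compatible with enlarging $\F$, so we may assume that any given class and lift are defined over $\F$ and $\cO$.

Let $N'$ and $N''$ be the \'etale $\varphi$-modules of $\chi_1$ and $\chi_2$. Let $r$ be a crystalline lift of $\rbar_c$ of Hodge type $\sigma$ which is not $\sigma$-ordinary. Then $\Mbar[1/u]$ is an extension of $N''$ by $N'$, with class $c|_{G_\infty}$. So $\Mbar$ is an extension of a lattice $\gN''\subset N''$ by the lattice $\gN'=\Mbar\cap N'$. Choose bases of $\gN'$ and $\gN''$, depending only on these lattices, and lift them to bases $(m_i',m_i'')$ of the $\Mbar_i$. The matrix of $\varphi:\Mbar_{i-1}\to\Mbar_i$ is then
\[
\begin{pmatrix}x_i&y_i\\0&z_i\end{pmatrix}\in M_2(\F[[u]]).
\]
Let $a_i$ and $b_i$ be the valuations of $x_i$ and $z_i$. By Theorem~\ref{thm:GLS},
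\begin{equation}\label{eq:det}
a_i+b_i=s_i+e .
\end{equation}
Some $a_i$ is positive. Otherwise $\varphi^f$ would have a unit eigenvalue on $\gM_0/u\gM_0$, contrary to Lemma~\ref{lem:slope}.

Multiplying the $i$th basis vector of $\gN'$ by $u^{n_i}$ changes $a_i$ by $pn_{i-1}-n_i$. Since $(n_i)\mapsto(pn_{i-1}-n_i)$ is injective, $\gN'$ is determined by the $a_i$. Likewise $\gN''$ is determined by the $b_i$. By \eqref{eq:det}, the pair $(\gN',\gN'')$ belongs to a finite list which does not depend on $\F$. We may therefore fix this pair, and with it the $x_i$ and $z_i$.

We next constrain the $y_i$. Theorem~\ref{thm:GLS} provides $m\in\Mbar_{i-1}\smallsetminus u\Mbar_{i-1}$ with $\varphi(m)\in u^{s_i+1}\Mbar_i$. As $s_i+1\le p$, this property depends only on $m$ modulo $u$. So we may take $m=\gamma m'_{i-1}+\delta m''_{i-1}$ with $(\gamma,\delta)\in\F^2$ nonzero, and we obtain
\[
\gamma x_i+\delta y_i\equiv\delta z_i\equiv0\pmod{u^{s_i+1}} .
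\]
Put $J=\{i:a_i\le s_i\}$. If $i\in J$, then $\delta\neq0$. It follows that $b_i>s_i$, and that $y_i$ lies in
\[
Y_i=\F x_i+u^{s_i+1}\F[[u]],
\]
a subspace of codimension $s_i$ in $\F[[u]]$. For $i\notin J$ put $Y_i=\F[[u]]$. Write $Y=\bigoplus_iY_i\subset P=\F[[u]]^f$.

Every $(y_i)\in P$ defines an extension of $N''$ by $N'$, and this gives a linear map $P\to\Ext^1(N'',N')=H^1(G_\infty,\chi)$. Replacing $m_i''$ by $m_i''+w_im_i'$ shows that this map kills the image of
\[
\partial:P\to P,\qquad \partial(w)_i=x_i\varphi(w_{i-1})-z_iw_i .
\]
We have $\partial P\subset Y$, because $\partial(w)_i\equiv w_{i-1}(0)x_i\pmod{u^{s_i+1}}$ for $i\in J$. Thus $c|_{G_\infty}$ lies in the image of $Y/\partial P$.

It remains to compute the dimension of this space. For large $n$ the term $z_iw_i$ dominates on $u^nP$, so $\partial$ maps $u^nP$ bijectively onto $\bigoplus_iu^{n+b_i}\F[[u]]$. Passing to the finite-dimensional quotients by these two subspaces gives
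\[
\dim P/\partial P=\dim\ker\partial+\sum_ib_i .
\]
An element of $\ker\partial$ is a morphism $\gN''\to\gN'$, so $\dim\ker\partial\le h^0$ by Lemma~\ref{lem:res}. Using \eqref{eq:det}, we find that
\[
\dim Y/\partial P\le h^0+\sum_{i\in J}(e-a_i)+\sum_{i\notin J}\bigl(e-(a_i-s_i)\bigr).
\]
The term indexed by $i$ is at most $e$, with equality only if $a_i=0$. Since some $a_i$ is positive, $\dim Y/\partial P<d+h^0$. By Lemma~\ref{lem:res}, the classes whose restrictions lie in the image of $Y/\partial P$ form a proper subspace of $H^1(G_K,\chi)$.
\end{proof}

We say that $\rbar_c$ is \emph{general} if the following hold:
\begin{itemize}
\item $c|_{I_K}\ne0$;
\item if $\chi=\epsbar$, then $c$ is tr\`es ramifi\'ee;
\item for every $\sigma$, every crystalline lift of $\rbar_c$ of Hodge type $\sigma$ is $\sigma$-ordinary.
\end{itemize}
A twist of a general representation by a character is again general.

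\begin{cor}\label{cor:points}
Each $\cX^\sigma_{2,\red}$ contains a general representation of weight $\sigma$ at which $\cX_{2,\red}$ is smooth.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:EG}(1), there is a nonempty smooth open substack $\cU\subset\cX_{2,\red}$, contained in $\cX^\sigma_{2,\red}$, whose $\Fpbar$-points are nonsplit extensions of weight $\sigma$. Choose one of them, with characters $\chi_1$ and $\chi_2$.

The map $c\mapsto\rbar_c$ is a morphism from the affine space $H^1(G_K,\chi)$ to $\cX_{2,\red}$. Indeed, a basis of $H^1(G_K,\chi)$ defines an extension of $\chi_2$ by $\chi_1^{\oplus h^1}$, and we can push out its $(\varphi,\Gamma)$-module along the vector of coordinate functions. The preimage of $\cU$ is open and nonempty. The classes which are not general lie in finitely many proper subspaces. For the first two conditions this is clear, and for the third it is Proposition~\ref{prop:key}. These subspaces cannot cover a nonempty open set of an affine space over $\Fpbar$.
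\end{proof}

\section{Deformation rings of a general extension}\label{sec:rings}

Throughout this section $\rbar=\rbar_c$ is general and is defined over $\F$. The first lemma is the usual calculation of an ordinary deformation ring.

\begin{lem}\label{lem:ord}
Suppose that $\sigma$ matches $\rbar$. There is a quotient $S\cong\cO[[T_1,\dots,T_{d+4}]]$ of $R^\square_{\rbar}$ whose $\Qpbar$-points are the $\sigma$-ordinary lifts. If every lift satisfying $*$ is $\sigma$-ordinary, then $R^*_{\rbar}$ is either $0$ or $S$.
\end{lem}

\begin{proof}
Consider first the lifts of $\rbar$ to local Artin $\cO$-algebras $A$ of the form
\[
\psi_2\otimes\begin{pmatrix}\psi&b\\0&1\end{pmatrix},\qquad \psi=\psi_1\psi_2^{-1},\quad b\in Z^1(G_K,A(\psi)),
\]
where $\psi_1$ and $\psi_2$ are unramified twists of $\alpha_\sigma$ and $\beta_\sigma$. They are represented by a quotient $S_B$ of $R^\square_{\rbar}$.

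Let $A'\to A$ be a surjection with kernel $\F\iota$. The characters $\psi_1,\psi_2$ lift to $A'$, and the obstruction to lifting $b$ then lies in $H^2(G_K,\chi)$. Multiplying the lift of $\psi_1$ by $1+\iota a$, where $a:G_K\to\F$ is an unramified homomorphism, changes the obstruction by $a\cup c$. The map $a\mapsto a\cup c$ is onto $H^2(G_K,\chi)$, since either this group vanishes or $c$ is tr\`es ramifi\'ee. So $S_B$ is formally smooth over $\cO$.

A tangent vector to $S_B/\varpi$ consists of unramified homomorphisms $a_1,a_2$ with $(a_1-a_2)\cup c=0$, together with an element of a torsor under $Z^1(G_K,\chi)$. The relative dimension of $S_B$ is therefore
\[
(2-h^2)+(h^1+1-h^0)=d+3 .
\]

Conjugating by $\left(\begin{smallmatrix}1&0\\T&1\end{smallmatrix}\right)$, we see that $S=S_B[[T]]$ represents pairs $(r,\ell)$. Here $r$ is a lift, and $\ell\subset A^2$ is a stable direct summand lifting the stable line of $\rbar$, such that $I_K$ acts by $\alpha_\sigma$ on $\ell$ and by $\beta_\sigma$ on $A^2/\ell$. Since $c|_{I_K}\neq0$, there is $g\in I_K$ with $\rbar(g)$ not scalar. The matrix $r(g)-\beta_\sigma(g)$ has image in $\ell$ and is residually nonzero, so its image equals $\ell$. Thus $r$ determines $\ell$, and $R^\square_{\rbar}\to S$ is surjective. This proves the first assertion.

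Under the last hypothesis, every $\Qpbar$-point of $R^*_{\rbar}$ is a point of $S$. As $R^*_{\rbar}$ is reduced and $\cO$-flat, it is a quotient of $S$. If it is nonzero, it has the same dimension $d+5$ as the domain $S$, and so equals $S$.
\end{proof}

\begin{prop}\label{prop:rings}
Let $\sigma'$ be the weight of $\rbar$.
\begin{enumerate}
\item The ring $R^{\sigma,\cris}_{\rbar}$ is a power series ring over $\cO$ if $\sigma=\sigma'$, or if $\sigma'$ is a character and $\sigma=\sigma'\otimes\St$. Otherwise it is zero.
\item If $\tau$ is scalar and $\sigma=\sigmabar(\tau)\otimes\St$, then $\mult(R^{\tau,\sst}_{\rbar}/\varpi)=\mult(R^{\sigma,\cris}_{\rbar}/\varpi)$.
\end{enumerate}
\end{prop}

\begin{proof}
In a $\sigma$-ordinary lift, the ratio $\psi$ of the two characters is crystalline with all Hodge--Tate weights negative. Hence $\dim H^1_f(G_K,\psi)=d$ \cite[\S3]{BK}, while $\dim H^1(G_K,\psi)=d$ unless $\psi=\eps$. So the lift is crystalline if $\psi\ne\eps$. If $\psi=\eps$, it is semistable, and it is crystalline exactly when its Kummer class has valuation zero.

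(1) If $\sigma$ does not match $\rbar$, there are no $\sigma$-ordinary lifts and the ring is zero. If $\sigma$ matches, the ring is $0$ or $S$ by Lemma~\ref{lem:ord}. The equality $\psi=\eps$ is only possible if $\sigma$ is a character and $\chi=\epsbar$. As $\rbar$ is general, this is the case $\sigma'=\sigma\otimes\St$. In the other matching cases, which are those in the statement, every point of $S$ is crystalline and the ring is $S$.

Suppose then that $\sigma$ is a character and $\chi=\epsbar$. Lift $\chi_2$ to an unramified twist $\psi_2$ of $\beta_\sigma$, put $\psi_1=\eps\psi_2$, and lift $c$ to a cocycle with values in $\cO(\eps)$ by Kummer theory. Since $c$ is tr\`es ramifi\'ee, the resulting point of $S$ is not crystalline. The ring is therefore not $S$, so it is zero.

(2) Twisting by a character of finite order, we may assume that $\tau$ is trivial. Every lift satisfying $(\tau,\sst)$ is then ordinary for the trivial weight. For crystalline lifts this holds because $\rbar$ is general, and for the others it is Lemma~\ref{lem:slope}. Conversely, these ordinary lifts are all semistable. By Lemma~\ref{lem:ord}, $R^{\tau,\sst}_{\rbar}$ is a power series ring if the trivial weight matches $\rbar$, and is zero otherwise. The trivial weight matches exactly when $\sigma'$ is trivial or $\St$, so (1) gives the same description of $R^{\St,\cris}_{\rbar}$.
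\end{proof}

\section{The geometric Breuil--M\'ezard conjecture for \texorpdfstring{$\cX_{2,\red}$}{X2,red}}\label{sec:X}

For each Serre weight $\sigma'$, choose a point $\rbar_{\sigma'}$ of $\cX^{\sigma'}_{2,\red}$ as in Corollary~\ref{cor:points}. By Lemma~\ref{lem:mult}, for every condition $*$ we have
\begin{equation}\label{eq:cycle}
Z(\Xbar^*)=\sum_{\sigma'}\mult(R^*_{\rbar_{\sigma'}}/\varpi)\,\cX^{\sigma'}_{2,\red}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:cris}]
Substitute Proposition~\ref{prop:rings}(1) into \eqref{eq:cycle}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:EG}(2), we have $\sigma\in W(\rbar)$ if and only if $\rbar$ lies on $\Xbar^{\sigma,\cris}$. This stack is equidimensional, so its points are those of the support of its cycle. Part (1) now follows from Theorem~\ref{thm:cris}.

The crystalline lifts of $\rbar_{\sigma'}$ of Hodge type $\sigma$ are $\sigma$-ordinary, hence potentially diagonalisable. The two parts of Theorem~\ref{thm:GK} therefore give
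\[
\mult(R^{\tau,\BT}_{\rbar_{\sigma'}}/\varpi)=\sum_\sigma m_\sigma(\tau)\mult(R^{\sigma,\cris}_{\rbar_{\sigma'}}/\varpi).
\]
By \eqref{eq:cycle} and Theorem~\ref{thm:cris}, this is the first identity of (2). If $\tau$ is not scalar, the monodromy operator of a representation of type $\tau$ vanishes, and the second identity is the same as the first. If $\tau$ is scalar, the second identity says that $Z(\Xbar^{\tau,\sst})=Z^{\sigmabar(\tau)\otimes\St}$, and this follows from \eqref{eq:cycle} and Proposition~\ref{prop:rings}(2).

Finally, every irreducible representation of $\GL_2(k)$ in characteristic zero is some $\sigma(\tau)$ or $\sigma^{\sst}(\tau)$. Their reductions generate the Grothendieck group of mod $p$ representations \cite[Thm.~33]{Ser}, so the identities determine the $Z^\sigma$.
\end{proof}

\begin{cor}[{\cite[Thm.~1.3]{cegsA}}]\label{cor:genred}
If $\tau$ is tame, then $R^{\tau,\BT}_{\rbar}/\varpi$ is generically reduced for every $\rbar$.
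\end{cor}

\begin{proof}
Since $\sigmabar(\tau)$ is multiplicity free with no Steinberg constituent, we have
\begin{equation}\label{eq:tame}
Z(\Xbar^{\tau,\BT})=\sum_{\sigma\in\JH(\sigmabar(\tau))}\cX^\sigma_{2,\red}.
\end{equation}
All the coefficients are $1$, so the scheme $V$ in \eqref{eq:chart} is generically reduced. As $V$ is excellent, the map $\cO_{V,v}\to\widehat{\cO}_{V,v}$ is flat with regular fibres, and its target is generically reduced as well.
\end{proof}

\begin{rem}
The same argument applied to Theorem~\ref{thm:cris} shows that $R^{\sigma,\cris}_{\rbar}/\varpi$ is generically reduced for all $\rbar$ and $\sigma$. That theorem also shows that $W(\rbar)$ does not depend on the choice of the embeddings $\kappa_i$.
\end{rem}

\section{The geometric Breuil--M\'ezard conjecture for \texorpdfstring{$\cZ^{\dd,1}$}{Zdd,1}}\label{sec:Z}

We finish by deducing the corresponding theorem for the stacks of \cite{cegsB}. In this section all types are tame. Let $\cR^{\dd,1}$ be the stack over $\F$ of rank two \'etale $\varphi$-modules with tame descent data considered in that paper. A representation of $G_K$ gives such a module by restriction to $G_\infty$. We use the following facts from \cite[Thm.~5.1.2, Prop.~5.1.4, Lem.~5.1.8, Prop.~5.2.19]{cegsB}.
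\begin{itemize}
\item For each $\tau$ there is a $\varpi$-adic formal algebraic stack $\cZ^\tau$ of finite type, whose reduced substack $\cZ^{\tau,1}$ is closed in $\cR^{\dd,1}$. The stack $\cZ^{\dd,1}$ is the reduced union of the $\cZ^{\tau,1}$.
\item Restriction to $G_\infty$ is a bijection from the $\rbar$ with $R^{\tau,\BT}_{\rbar}\ne0$ to the $\Fpbar$-points of $\cZ^{\tau,1}$. It is also a bijection from the union of these sets over all $\tau$ to the $\Fpbar$-points of $\cZ^{\dd,1}$.
\item Restriction of the universal lift makes $R^{\tau,\BT}_{\rbar}$ a versal ring to $\cZ^\tau$ at $\rbar$.
\end{itemize}
The proof below compares versal rings. Such a comparison is made in the opposite direction in \cite[\S7]{cegsA}; see also \cite[Thm.~4.5]{BBH}.

\begin{thm}[{\cite[Thm.~1.4]{cegsA}}]\label{thm:Z}
There is a bijection $\sigma\mapsto\Zbar(\sigma)$ from the non-Steinberg Serre weights to the irreducible components of $\cZ^{\dd,1}$ such that:
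\begin{enumerate}
\item the $\Fpbar$-points of $\Zbar(\sigma)$ are the $\rbar$ with $\sigma\in W(\rbar)$;
\item $\cZ^{\tau,1}=\bigcup_{\sigma\in\JH(\sigmabar(\tau))}\Zbar(\sigma)$ for every tame type $\tau$.
\end{enumerate}
\end{thm}

\begin{proof}
Restriction to $G_\infty$ is induced by a morphism from $\cX_2$ to the stack of \'etale $\varphi$-modules \cite[Prop.~3.7.2]{EG}. Extending scalars to introduce the descent data, we obtain a morphism $\rho:\cX_{2,\red}\to\cR^{\dd,1}$. Let $\cY^\tau$ be the reduced substack of $\Xbar^{\tau,\BT}$. Its $\Fpbar$-points map bijectively to those of the closed substack $\cZ^{\tau,1}$. Since $\cY^\tau$ is reduced, $\rho$ restricts to a morphism $\cY^\tau\to\cZ^{\tau,1}$.

By excellence, the ring $(R^{\tau,\BT}_{\rbar}/\varpi)_{\red}$ is versal at $\rbar$ to both the source and the target of this morphism. The two versal morphisms are compatible with $\rho$, as both come from the universal lift. So $\cY^\tau\to\cZ^{\tau,1}$ is smooth, and in particular open. It is therefore a homeomorphism on $\Fpbar$-points, for the Zariski topology.

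For non-Steinberg $\sigma$, let $\Zbar(\sigma)$ be the reduced closure of $\rho(\cX^\sigma_{2,\red})$ in $\cZ^{\dd,1}$. By \eqref{eq:tame} and the previous paragraph, the components of $\cZ^{\tau,1}$ are the $\Zbar(\sigma)$ with $\sigma\in\JH(\sigmabar(\tau))$, and $\Zbar(\sigma)$ has the same $\Fpbar$-points as $\cX^\sigma_{2,\red}$. Every non-Steinberg weight occurs for some $\tau$. This proves (2), and (1) follows from Theorem~\ref{thm:main}(1). There are no inclusions among the $\Zbar(\sigma)$, because there are none among the $\cX^\sigma_{2,\red}$. They are thus the distinct irreducible components of their union $\cZ^{\dd,1}$.
\end{proof}

\begin{thebibliography}{BCGNT}

\bibitem[BBH+]{BBH} R.~Bellovin, N.~Borade, A.~Hilado, K.~Kansal, H.~Lee, B.~Levin, D.~Savitt and H.~Wiersema, \emph{Irregular loci in the Emerton--Gee stack for $\GL_2$}, arXiv:2309.13665.

\bibitem[BCGNT]{BCGNT} G.~Boxer, F.~Calegari, T.~Gee, J.~Newton and J.~A.~Thorne, \emph{The Ramanujan and Sato--Tate conjectures for Bianchi modular forms}, arXiv:2309.15880.

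\bibitem[BK]{BK} S.~Bloch and K.~Kato, \emph{$L$-functions and Tamagawa numbers of motives}, The Grothendieck Festschrift, Vol.~I, Progr. Math. 86, Birkh\"auser, 1990, 333--400.

\bibitem[BLGGT]{BLGGT} T.~Barnet-Lamb, T.~Gee, D.~Geraghty and R.~Taylor, \emph{Potential automorphy and change of weight}, Ann. of Math. (2) \textbf{179} (2014), 501--609.

\bibitem[BLL]{BLL} R.~Bartlett, B.~V.~Le Hung and B.~Levin, \emph{Resolutions of spaces of crystalline representations and modularity}, with an appendix by A.~Dotto, arXiv:2604.17466.

\bibitem[CEGSa]{cegsA} A.~Caraiani, M.~Emerton, T.~Gee and D.~Savitt, \emph{The geometric Breuil--M\'ezard conjecture for two-dimensional potentially Barsotti--Tate Galois representations}, Algebra Number Theory \textbf{19} (2025), no.~2; arXiv:2207.05235.

\bibitem[CEGSb]{cegsB} A.~Caraiani, M.~Emerton, T.~Gee and D.~Savitt, \emph{Local geometry of moduli stacks of two-dimensional Galois representations}, arXiv:2207.14337.

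\bibitem[CEGSc]{cegsC} A.~Caraiani, M.~Emerton, T.~Gee and D.~Savitt, \emph{Components of moduli stacks of two-dimensional Galois representations}, Forum Math. Sigma \textbf{12} (2024), e31.

\bibitem[Dia]{Dia} F.~Diamond, \emph{A correspondence between representations of local Galois groups and Lie-type groups}, $L$-functions and Galois representations, London Math. Soc. Lecture Note Ser. 320, Cambridge Univ. Press, 2007, 187--206.

\bibitem[EG]{EG} M.~Emerton and T.~Gee, \emph{Moduli stacks of \'etale $(\varphi,\Gamma)$-modules and the existence of crystalline lifts}, Ann. of Math. Stud. 215, Princeton Univ. Press, 2023, together with its errata.

\bibitem[GK]{GK} T.~Gee and M.~Kisin, \emph{The Breuil--M\'ezard conjecture for potentially Barsotti--Tate representations}, Forum Math. Pi \textbf{2} (2014), e1. Numbering as in arXiv:1208.3179.

\bibitem[GLS]{GLS} T.~Gee, T.~Liu and D.~Savitt, \emph{The weight part of Serre's conjecture for $\GL(2)$}, Forum Math. Pi \textbf{3} (2015), e2; arXiv:1309.0527.

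\bibitem[Kis06]{Kis06} M.~Kisin, \emph{Crystalline representations and $F$-crystals}, Algebraic geometry and number theory, Progr. Math. 253, Birkh\"auser, 2006, 459--496.

\bibitem[Kis08]{Kis08} M.~Kisin, \emph{Potentially semi-stable deformation rings}, J. Amer. Math. Soc. \textbf{21} (2008), 513--546.

\bibitem[LMM]{LMM} B.~V.~Le Hung, A.~M\'ezard and S.~Morra, \emph{Local model theory for non-generic tame potentially Barsotti--Tate deformation rings}, arXiv:2311.16617.

\bibitem[PY]{PY} D.~Pham and S.~Yin, \emph{On some new cases of the Breuil--M\'ezard conjecture for $\check G$-crystalline representations}, arXiv:2612.15926.

\bibitem[Ser]{Ser} J.-P.~Serre, \emph{Linear representations of finite groups}, Grad. Texts in Math. 42, Springer, 1977.

\bibitem[Stacks]{Stacks} The Stacks Project Authors, \emph{The Stacks Project}, \url{https://stacks.math.columbia.edu}.

\end{thebibliography}

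\end{document}
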